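# Coding for the Broadcast Channel with Confidential Messages and a Low-Complexity Eavesdropper: A Hidden Binning Argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine what can be kept secret over a discrete memoryless broadcast channel when the eavesdropper, like the legitimate terminals, is limited to polynomial time. We assume indistinguishability obfuscation and one-way functions. Every point of the ordinary capacity region is then approached by a polynomial-time code that hides each message from every eavesdropper unable to simulate one of its intended receivers. No polynomial-time code can hide more. The code needs no shared seed and no knowledge of the eavesdropper's channel, and it uses randomness at a vanishing rate. In particular, we obtain the computational capacity region of every broadcast channel with confidential messages. To our knowledge, secrecy under this condition was previously established only from idealized obfuscation or for binary inputs. The proof uses a binning that depends on the eavesdropper's observation and is never transmitted.

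## I. Introduction

Csiszár and Körner [2] characterized the rates of secure communication over a broadcast channel, extending the work of Wyner [1]. Much effort has since gone into reaching these rates with low complexity [5]–[8]. Chou and Bloch [3] gave a polar coding scheme for arbitrary broadcast channels with confidential messages. It uses the least possible rate of encoder randomness [4] and a short pre-shared seed.

Some limitations of these schemes come from the model itself. The code must be designed with knowledge of Eve's channel. Secrecy costs both rate and randomness. Most seriously, nothing can be hidden if Eve's channel is less noisy than Bob's. These limitations hold against an eavesdropper with unbounded computing power, although Alice and Bob are required to be efficient. In this paper, we ask what remains of them when all three parties are efficient.

One obstruction clearly remains. If Bob's channel is a degraded version of Eve's, she can simulate his output and run his decoder. Public-key encryption does not help, because communication is one-way and no keys have been distributed.

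Ishai, Korb, Lou, and Sahai [9] showed that degradation is the only obstruction, assuming ideal or virtual black-box obfuscation of certain functions. Black-box obfuscation is impossible for general circuits [11], so they left open whether a standard assumption suffices. Ishai, Jain, Lou, Sahai, and Zhandry [10] answered this for channels with a *binary input*. They use indistinguishability obfuscation, which follows from well-studied hardness assumptions [12], together with injective pseudorandom generators. Their proof rests on a geometric description of degradation that is specific to binary inputs, and it leaves larger alphabets open. We settle the general case. Table I compares these results.

| | [3] | [9] | [10] | This paper |
|---|---|---|---|---|
| Any finite input alphabet | ✓ | ✓ | × | ✓ |
| Non-degradation suffices for secrecy | × | ✓ | ✓ | ✓ |
| No ideal or black-box obfuscation | ✓ | × | ✓ | ✓ |
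| Secrecy against an unbounded eavesdropper | ✓ | × | × | × |

*Table I. Comparison with the closest earlier work.*

Our contributions are the following.

- We prove that non-degradation suffices for secrecy over all finite alphabets, assuming only indistinguishability obfuscation and one-way functions. One code is secure against all such eavesdroppers at once.
- We show that secrecy costs no rate, for any number of receivers and any assignment of messages to receivers.
- We give a ternary channel to which the binary-input result cannot be applied, with any channel prefixing and at any block length.
- We replace the geometric reduction of [10] by a direct argument, which turns a successful eavesdropper into an algorithm for satisfiability.

Several ingredients are borrowed. Obfuscating a joint typicality test, and expanding the resulting key to reach capacity, come from [9]. Replacing the test by an equivalent program that list-decodes a hidden codeword is the strategy of [10]. Our use of satisfiability resembles the construction of witness encryption from obfuscation [13]. The new step represents an arbitrary posterior distribution by a random table, which lets one list decoder handle every channel.

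Our secrecy guarantee is computational and conditional. By [2], it cannot be made information-theoretic. The polynomials involved are large, and we make no claim of practicality.

Section II introduces the model and states the results. Section III explains the hidden binning argument. Section IV describes the coding scheme, and Section V analyzes it. Section VI concludes the paper.

## II. Broadcast Channel with Confidential Messages and Bounded Computation

### A. Notation and assumptions

We write $\mathbb V(p,q)\triangleq\frac12\|p-q\|_1$ for the variational distance. Logarithms are in base two. A function is *negligible* if it decays faster than every inverse polynomial. Two sequences of random variables are *indistinguishable*, written $A\approx B$, if the probabilities that they are accepted differ negligibly for every family of polynomial-size circuits.

An *indistinguishability obfuscator* [11] is a randomized polynomial-time algorithm $\mathcal O$ that takes a security parameter $Q$ and a circuit $C$. It outputs a circuit computing the same function as $C$. Moreover, $\mathcal O(C_0)\approx\mathcal O(C_1)$ whenever $C_0$ and $C_1$ have the same polynomial size and compute the same function.

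Since distinguishers are circuits, fixing the most favorable realization gives the following consequence. Let $A$, $C_0$, $C_1$ be jointly random, where $A$ has polynomial length and the circuits have the same size and are equivalent except with negligible probability. Then

$$
(A,\mathcal O(C_0))\approx(A,\mathcal O(C_1)). \tag{1}
$$

**Assumption 1.** An indistinguishability obfuscator exists, and there is a one-way function secure against polynomial-size circuits at all sufficiently large input lengths.

The second part implies pseudorandom generators with any polynomial stretch [14].

All channels are discrete and memoryless. We assume that the encoder can compute the legitimate receivers' transition probabilities to within any inverse polynomial. A polynomial-size circuit can sample any distribution with polynomial-size support up to an exponentially small error. We use this without further comment to simulate channels.

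### B. Channel model and capacity region

Consider a broadcast channel with input alphabet $\mathcal X$ and receivers $1,\dots,K$, whose marginal channels are $W_1,\dots,W_K$. There are $J$ messages, and message $j$ must be decoded by every receiver in a nonempty set $\mathcal D_j$. Let $\mathcal C$ denote the ordinary capacity region, with vanishing average error probability and no constraint on secrecy or complexity.

An *eavesdropper* is any channel $E$ with input alphabet $\mathcal X$. It may be one of the receivers, a coalition of receivers, or an outsider.

**Definition 1.** A channel $W$ is *degraded* with respect to $E$ if it is the cascade of $E$ and some other channel. Message $j$ is *exposed* to $E$ if $W_b$ is degraded with respect to $E$ for some $b\in\mathcal D_j$.

**Theorem 1.** Suppose that Assumption 1 holds. Let $(R_1,\dots,R_J)\in\mathcal C$ and $\epsilon\in(0,1)$. For all large block lengths $N$ there are codes with the following properties.

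1. Encoding and decoding take polynomial time. The encoder uses at most $N^\epsilon$ random bits, and no randomness is shared.
2. Message $j$ has at least $N(R_j-\epsilon)$ bits.
3. The maximal error probability is negligible.
4. For every eavesdropper $E$, any two message tuples that agree on the messages exposed to $E$ produce indistinguishable outputs of $E$.

Conversely, for any codes with polynomial-time decoders and vanishing error probability, a polynomial-size circuit recovers every exposed message from the output of $E$ with vanishing error probability.

The codes do not depend on $E$. Hence, Theorem 1 also covers compound wiretap channels and messages that must be hidden from other legitimate receivers.

We now specialize to the model of [3]. Bob observes $Y$ and Eve observes $Z$. A common message of rate $R_O$ is intended for both. A private message of rate $R_M$ and a confidential message of rate $R_S$ are intended for Bob. The encoder uses randomness at rate $R_R$. We require polynomial-time terminals and vanishing maximal error probability. We replace strong secrecy by indistinguishability of Eve's observations for any two values of the confidential message.

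**Corollary 1.** Suppose that Assumption 1 holds. If Bob's channel is not degraded with respect to Eve's, the capacity region is the set of nonnegative $(R_O,R_M,R_S,R_R)$ such that

$$
\begin{aligned}
R_O&\le\min[I(U;Y),I(U;Z)],\\
R_O+R_M+R_S&\le I(X;Y|U)+\min[I(U;Y),I(U;Z)]
\end{aligned} \tag{2}
$$

for some $U-X-(Y,Z)$. If it is degraded, the capacity region is the part of (2) with $R_S=0$.

*Proof.* Region (2) is the ordinary capacity region with degraded message sets [15], [2]. Apply both parts of Theorem 1. ∎

The information-theoretic region of [4] has three further inequalities, which limit $R_S$ and require a minimum rate of randomness. All three disappear in (2). The next example shows how large the difference can be.

**Proposition 1.** Let $\mathcal X=\{0,1,2\}$. Bob observes one of the two symbols different from the input, chosen uniformly. Eve observes the input through an erasure channel with erasure probability $e\in(0,1/2]$.

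1. Bob's channel is not degraded with respect to Eve's.
2. For every $N$ and every two distributions on $\mathcal X^N$, a single channel maps Eve's two output distributions to Bob's two output distributions.

*Proof.* See Appendix D. ∎

By the second statement, the information-theoretic secrecy capacity is zero. It also shows that every binary-input prefix of every block length yields a degraded pair, to which [10] does not apply. Yet Corollary 1 gives a computational secrecy capacity of $\log(3/2)$, the full capacity of Bob's channel. This holds even if Eve sees 99% of the input symbols exactly.

## III. A Binning Approach to the Security Proof: From Public Bins to Hidden Bins

In a random binning scheme [3], Alice discloses the bin of a sequence $X^n$. The bin must be small enough for Bob to identify $X^n$ and large enough to leave Eve uncertain. This requires $H(X|Y)<H(X|Z)$.

We disclose no bin. Alice instead sends an obfuscated program that releases a key on any input jointly typical with $X^n$. A bin appears only in the proof, where it may depend on Eve's observation $Z^n$. It has two properties:

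- each of its members is distributed as $X^n$ given $Z^n$;
- given any input that is jointly typical with a member, one can efficiently compute a short list containing that member.

The program can then be rewritten in terms of the bin and a test that recognizes the true member. Obfuscation hides the rewriting. Since any member may serve as the true one, we may let it be the unknown solution of a satisfiability problem.

Three lemmas provide such a bin. For distributions $p_{XY}$ and $p_{XZ}$ with the same marginal $p_X$, define the *deficiency*

$$
\delta\triangleq\min_T\mathbb V\big(p_{XY},\,p_{X,T(Z)}\big), \tag{3}
$$

where $T$ ranges over channels from $\mathcal Z$ to $\mathcal Y$. If $p_X$ has full support, then $\delta=0$ exactly when $p_{Y|X}$ is degraded with respect to $p_{Z|X}$.

The first lemma is a standard fact from the comparison of experiments [16]. It gives a score on which Bob's output beats every guess by Eve.

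**Lemma 1.** There is a function $s:\mathcal X\times\mathcal Y\to[0,1]$ such that

$$
\mathbb E[s(X,Y)]-\mathbb E\Big[\max_y\mathbb E[s(X,y)\mid Z]\Big]=\delta .
$$

From now on, $Q\ge4$ is a power of two and $n\triangleq Q^{14}$. The second lemma turns any posterior distribution into a table with a uniform index.

**Lemma 2.** For every distribution $\pi$ on $\mathcal X$, there is a random table $t:\mathbb F_Q\to\mathcal X$, taking at most $Q|\mathcal X|$ values, such that:

1. $t(u)$ has distribution $\pi$ for every fixed $u$;
2. every realization satisfies $\big|\,|t^{-1}(x)|/Q-\pi(x)\big|\le1/Q$ for all $x$.

The third lemma gives a code that is list-decodable from a small advantage in any bounded score. It uses the familiar concatenation of Reed–Solomon and Hadamard codes [18].

**Lemma 3.** There are a polynomial-time map $c:\{0,1\}^Q\to\mathbb F_Q^n$ and a deterministic polynomial-time algorithm with the following property. The input is a family of weights $w_i:\mathbb F_Q\to\{0,1/Q,\dots,1\}$, $1\le i\le n$, with averages $\bar w_i\triangleq Q^{-1}\sum_u w_i(u)$. The output is a list containing every $\sigma\in\{0,1\}^Q$ such that

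$$
\frac1n\sum_{i=1}^n\big(w_i(c_i(\sigma))-\bar w_i\big)\ge\frac2Q. \tag{4}
$$

The three lemmas are proved in Appendices A and B. Given tables $t=(t_1,\dots,t_n)$ for Eve's posteriors, the hidden bin consists of the sequences

$$
x^n(\sigma)\triangleq\big(t_1(c_1(\sigma)),\dots,t_n(c_n(\sigma))\big),\qquad\sigma\in\{0,1\}^Q. \tag{5}
$$

## IV. Coding Scheme

Messages with $R_j=0$ are left empty and ignored. Every receiver of a remaining message then has a channel of positive capacity. The encoder first delivers a short seed for each message, and then sends the messages.

### A. Seed transmission

Fix a joint distribution $p_{XY}$ and a rational approximation $\hat p$ with $\mathbb V(\hat p,p_{XY})\le1/Q$. Call $(x^n,y^n)$ *matched* if its joint type is within variational distance $2/Q$ of $\hat p$. For $k\in\{0,1\}^Q$, define the circuit

$$
C_{x^n,k}(y^n)\triangleq
\begin{cases}
k&\text{if }(x^n,y^n)\text{ is matched},\\
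\bot&\text{otherwise.}
\end{cases} \tag{6}
$$

Let $C_\bot$ be the circuit that always outputs $\bot$. Before obfuscation, all circuits are padded to a common size. This size is a fixed polynomial in $Q$, large enough to accommodate the circuits of Section V-A. It depends only on $|\mathcal X|$ and $|\mathcal Y|$.

Fix $p_X$ with full support and dyadic probabilities. For each message $j$, the encoder draws an independent uniform seed $k_j\in\{0,1\}^Q$. For each $b\in\mathcal D_j$, it then performs the following steps with $p_{XY}=p_XW_b$.

1. It draws a fresh i.i.d. sequence $X^n$ and transmits it.
2. It computes $\Pi_{j,b}\triangleq\mathcal O(C_{X^n,k_j})$.
3. It transmits each bit of $\Pi_{j,b}$ by $Q$ repetitions of one of two input symbols that have different output distributions under $W_b$.

The total numbers of channel uses and random bits are bounded by a polynomial $g(Q)$. We take $Q$ to be the largest power of two with $g(Q)\le N^\epsilon$. Then $Q=N^{\Theta(1)}$, so negligible functions of $Q$ and of $N$ coincide.

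### B. Message encoding

Fix a small $\epsilon'>0$. There are $\theta>0$ and binary *outer codes* of all large lengths and rate at least $1-\epsilon'$ that correct any fraction $\theta$ of errors in polynomial time [20].

By the definition of $\mathcal C$, there is a deterministic *inner code* for the broadcast channel with some fixed length $N_0$ and average error probability at most $\theta/2$. It carries $l_j\ge N_0(R_j-\epsilon')$ bits of message $j$.

Set $B\triangleq\lfloor(N-N^\epsilon)/N_0\rfloor$. The encoder maps message $j$ to an outer codeword $a_j$ of length $Bl_j$, and forms

$$
\tilde a_j\triangleq a_j\oplus G_j(k_j), \tag{7}
$$

where $G_j$ is a pseudorandom generator with $Bl_j$ output bits. It cuts each $\tilde a_j$ into $B$ pieces and sends them in $B$ uses of the inner code. Any remaining channel uses carry a fixed symbol.

### C. Decoding

Receiver $b\in\mathcal D_j$ decodes $\Pi_{j,b}$ from the repetitions. It evaluates this circuit on its observation of $X^n$ to obtain $k_j$. It then decodes the inner blocks, removes $G_j(k_j)$, and decodes the outer code.

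## V. Analysis of the Coding Scheme

The main step is the following theorem, which holds for any source.

**Theorem 2.** Suppose that Assumption 1 holds, and fix $p_{XY}$. Let $(X^n,Y^n,Z^n)$ be i.i.d. The distribution $p_{Z|X}$ may depend on $Q$, provided that $|\mathcal Z|$ is polynomial in $Q$ and

$$
\delta\ge\frac{|\mathcal X|+7}{Q}. \tag{8}
$$

Then, for every sequence of keys $k\in\{0,1\}^Q$,

$$
\mathbb P\big[C_{X^n,k}(Y^n)\ne k\big]\le2^{|\mathcal X||\mathcal Y|}e^{-2n/Q^2}, \tag{9}
$$

$$
\big(Z^n,\mathcal O(C_{X^n,k})\big)\approx\big(Z^n,\mathcal O(C_\bot)\big). \tag{10}
$$

*Remark 1.* Theorem 2 also settles key agreement from a fixed i.i.d. source, with one public message and a polynomial-time eavesdropper. Under Assumption 1, it is possible if and only if $\delta>0$. Indeed, if $\delta=0$, Eve can simulate Bob's observation. The condition $\delta=0$ is the simulatability condition familiar from unauthenticated key agreement [21].

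We prove Theorem 2 first. We then verify the rates, the error probability, the secrecy, and the converse in Theorem 1.

### A. Secrecy of the seed

If the joint type of $(X^n,Y^n)$ is within $1/Q$ of $p_{XY}$, the pair is matched. Hoeffding's inequality and a union bound over subsets of $\mathcal X\times\mathcal Y$ give (9).

For (10), we need the following consequence of the Valiant–Vazirani theorem. Input gates count toward the size of a circuit.

**Lemma 4.** Suppose that one-way functions exist as in Assumption 1. Then no polynomial-size circuit family distinguishes, for infinitely many $Q$, all unsatisfiable circuits of size at most $Q$ from all uniquely satisfiable ones.

*Proof.* See Appendix C. ∎

**The score.** Round the function $s$ of Lemma 1 down to multiples of $1/Q$, and call the result $\hat s$. Define

$$
m(z)\triangleq\max_y\mathbb E[\hat s(X,y)\mid Z=z],\qquad
\alpha\triangleq\mathbb E[\hat s(X,Y)],\qquad
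\beta\triangleq\mathbb E[m(Z)].
$$

Lemma 1 and (8) give

$$
\alpha-\beta\ge\delta-\frac1Q\ge\frac{|\mathcal X|+6}{Q}. \tag{11}
$$

Call $z^n$ *good* if $n^{-1}\sum_i m(z_i)\le\beta+1/Q$. By Hoeffding's inequality, $Z^n$ is good except with probability $e^{-2n/Q^2}$.

**The hidden bin.** Draw $Z^n$ from its marginal distribution. Given $Z^n$, draw independent tables $t_i$ by applying Lemma 2 to $p_{X|Z=Z_i}$. Define $x^n(\sigma)$ by (5).

**Lemma 5.** The hidden bin has the following properties.

1. For every fixed $\sigma$, the pair $(x^n(\sigma),Z^n)$ has distribution $p_{XZ}^{\otimes n}$.
2. Suppose that $Z^n$ is good. For all $\sigma$ and $y^n$ such that $(x^n(\sigma),y^n)$ is matched, the weights $w_i(u)\triangleq\hat s(t_i(u),y_i)$ satisfy (4).

*Proof.* For fixed $\sigma$, each index $c_i(\sigma)$ is deterministic. The first statement therefore follows from the first property in Lemma 2 and the conditional independence of the tables.

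For the second statement, a matched pair has joint type within $3/Q$ of $p_{XY}$. Since $\hat s$ takes values in $[0,1]$,

$$
\frac1n\sum_i w_i(c_i(\sigma))\ge\alpha-\frac3Q.
$$

By the second property in Lemma 2, whatever the value of $y_i$,

$$
\bar w_i\le\mathbb E[\hat s(X,y_i)\mid Z=Z_i]+\frac{|\mathcal X|}{Q}\le m(Z_i)+\frac{|\mathcal X|}{Q}.
$$

Hence,

$$
\frac1n\sum_i\big(w_i(c_i(\sigma))-\bar w_i\big)
\overset{(a)}{\ge}\alpha-\beta-\frac{|\mathcal X|+4}{Q}
\overset{(b)}{\ge}\frac2Q,
$$

where $(a)$ holds because $Z^n$ is good, and $(b)$ holds by (11). ∎

The second statement holds for every $y^n$, and not merely for a typical channel output. We need this because obfuscation only hides the difference between circuits that agree on all inputs.

**The rewritten circuit.** Let $\psi$ be a circuit of size at most $Q$. Regard it as a predicate on $\{0,1\}^Q$ by requiring all unused input bits to be zero. Define a circuit $H_{t,\psi,k}$ that acts on $y^n$ as follows.

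1. Form the weights $w_i(u)=\hat s(t_i(u),y_i)$ and run the list decoder of Lemma 3.
2. If some listed $\sigma$ satisfies $\psi(\sigma)=1$ and $(x^n(\sigma),y^n)$ is matched, output $k$.
3. Otherwise, output $\bot$.

This circuit can be built in polynomial time from $t$, $\psi$, $k$, $\hat s$, and $\hat p$, without knowing a solution of $\psi$. Its size is bounded by a polynomial in $Q$ that does not depend on Eve's channel. This bound fixes the padding in Section IV-A.

If $\psi$ is unsatisfiable, then $H_{t,\psi,k}$ always outputs $\bot$. By (1),

$$
\big(Z^n,\mathcal O(H_{t,\psi,k})\big)\approx\big(Z^n,\mathcal O(C_\bot)\big). \tag{12}
$$

Suppose instead that $\psi$ has exactly one solution $\sigma^*$, and put $x^*\triangleq x^n(\sigma^*)$. If $H_{t,\psi,k}$ outputs $k$, then $(x^*,y^n)$ is matched. Conversely, if $(x^*,y^n)$ is matched and $Z^n$ is good, Lemmas 3 and 5 put $\sigma^*$ in the list, so the output is $k$.

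Thus $H_{t,\psi,k}$ and $C_{x^*,k}$ compute the same function whenever $Z^n$ is good. By (1) and the first statement of Lemma 5,

$$
\big(Z^n,\mathcal O(H_{t,\psi,k})\big)\approx\big(Z^n,\mathcal O(C_{X^n,k})\big), \tag{13}
$$

where $(X^n,Z^n)$ on the right has distribution $p_{XZ}^{\otimes n}$.

Relations (12) and (13) hold for every sequence of circuits $\psi$ of the respective kind. Taking the worst $\psi$ for each $Q$ shows that, for a given distinguisher, the negligible bounds are uniform in $\psi$.

**The reduction.** Suppose that (10) fails. Then a polynomial-size distinguisher $D$ accepts its left and right sides with probabilities $p_1$ and $p_0$, where $|p_1-p_0|\ge Q^{-d}$ for some constant $d$ and infinitely many $Q$. Let

$$
p(\psi)\triangleq\mathbb P\big[D\big(Z^n,\mathcal O(H_{t,\psi,k})\big)=1\big].
$$

By (12), $p(\psi)$ is negligibly close to $p_0$ when $\psi$ is unsatisfiable. By (13), it is negligibly close to $p_1$ when $\psi$ is uniquely satisfiable.

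The pairs $(Z_i,t_i)$ are i.i.d., and each has polynomial-size support by Lemma 2. A polynomial-size randomized circuit can therefore estimate $p(\psi)$ to within $Q^{-d}/4$, with failure probability at most $2^{-Q^2}$. There are $2^{O(Q\log Q)}$ circuits $\psi$ of size at most $Q$, so for large $Q$ one choice of random bits works for all of them.

Comparing the estimate with $(p_0+p_1)/2$ now distinguishes unsatisfiable from uniquely satisfiable circuits for infinitely many $Q$. This contradicts Lemma 4 and proves Theorem 2. ∎

### B. Transmission rates

Message $j$ has at least $(1-\epsilon')Bl_j$ bits. Its rate is therefore at least

$$
(1-\epsilon')(R_j-\epsilon')(1-o(1)),
$$

which exceeds $R_j-\epsilon$ for small $\epsilon'$ and large $N$. Only the seed transmission uses randomness, and it uses at most $N^\epsilon$ bits. The inner code has fixed length, and all other operations take polynomial time. This proves properties 1 and 2.

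### C. Probability of error

Each bit of $\Pi_{j,b}$ is decoded incorrectly with probability $e^{-\Omega(Q)}$. Together with (9), this shows that all receivers obtain their seeds except with negligible probability.

Fix any message tuple, and suppose first that the pads $G_j(k_j)$ are replaced by independent uniform strings. The inputs to the inner encoder are then uniform and independent across messages and blocks. Inner decoding errors are independent across blocks, and each has probability at most $\theta/2$. By Hoeffding's inequality, the fraction of erroneous blocks exceeds $\theta$ with probability at most $e^{-B\theta^2/2}$.

A polynomial-size circuit can simulate this experiment from the pads and count the erroneous blocks. Restoring the pseudorandom pads therefore changes the probability by a negligible amount.

When at most a fraction $\theta$ of the blocks is erroneous, at most a fraction $\theta$ of the bits of each outer codeword is wrong. All outer decoders then succeed. The bounds hold for every sequence of message tuples, which proves property 3.

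### D. Secrecy of the messages

Fix an eavesdropper $E$ and a message tuple. Let message $j$ be unexposed, and let $b\in\mathcal D_j$. Since $p_X$ has full support, the deficiency (3) of $p_XW_b$ relative to $p_XE$ is a positive constant. Condition (8) thus holds for large $Q$.

Consider Eve's observation of the sequence $X^n$ used for the pair $(j,b)$, together with $\Pi_{j,b}$. Given this pair and the value of $k_j$, a polynomial-size circuit can generate the rest of her observation. Theorem 2 holds for every value of $k_j$. Hence, replacing $\Pi_{j,b}$ by $\mathcal O(C_\bot)$ changes her observation indistinguishably.

Make this replacement for every unexposed $j$ and every $b\in\mathcal D_j$. The number of replacements is constant. Afterwards, each seed $k_j$ of an unexposed message occurs only through the pad $G_j(k_j)$. By pseudorandomness, we may replace these pads by independent uniform strings.

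By (7), the resulting observation does not depend on the unexposed messages. Two tuples that agree on the exposed messages therefore give observations indistinguishable from the same distribution. This proves property 4.

### E. Converse

Suppose that $W_b$ is the cascade of $E$ and a channel $T$, for some $b\in\mathcal D_j$. Eve applies $T$ to each observed symbol. For every transmitted codeword, the result has the distribution of receiver $b$'s observation, up to an exponentially small sampling error. She then runs that receiver's decoder and recovers message $j$. This completes the proof of Theorem 1. ∎

## VI. Conclusion

Under indistinguishability obfuscation and one-way functions, degradation is the only obstruction to secrecy against a polynomial-time eavesdropper on a discrete memoryless broadcast channel. When it is absent, secrecy costs no rate, no shared seed, and no positive rate of randomness. Binning remains central to the argument, but it is used only in the proof, where it can be tailored to Eve's observation.

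We do not know whether obfuscation can be replaced by a weaker assumption when the information-theoretic secrecy capacity is zero. Our proof also does not cover an eavesdropper who holds quantum states, since it builds Eve's observation into a classical circuit.

## Appendix A: Proofs of Lemmas 1 and 2

For Lemma 1, write the variational distance as a maximum over functions with values in $[0,1]$:

$$
\delta=\min_T\max_s\Big(\mathbb E[s(X,Y)]-\mathbb E[s(X,T(Z))]\Big).
$$

The objective is affine in each of $T$ and $s$, and both range over compact convex sets. The minimax theorem lets us exchange the two optimizations. For fixed $s$, the best channel $T$ maps each $z$ to a symbol $y$ that maximizes $\mathbb E[s(X,y)\mid Z=z]$. This gives the claim.

For Lemma 2, partition $[0,1)$ into half-open intervals $I_x$ of lengths $\pi(x)$. Fix a bijection $\iota:\mathbb F_Q\to\{0,\dots,Q-1\}$. Let $o$ be uniform on $\mathbb F_Q$, and let $V$ be independent and uniform on $[0,1)$. Define

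$$
t(u)=x\quad\Longleftrightarrow\quad\frac{\iota(u+o)+V}{Q}\in I_x .
$$

For fixed $u$, the fraction above is uniform on $[0,1)$, which gives the first property. For fixed $(o,V)$, the $Q$ fractions form a grid of spacing $1/Q$. The number of grid points in $I_x$ differs from $Q\pi(x)$ by at most one, which gives the second property.

As $V$ increases with $o$ fixed, the table changes only when a grid point crosses one of the $|\mathcal X|-1$ interior endpoints. Each endpoint is crossed at most once. Hence there are at most $Q|\mathcal X|$ tables. ∎

## Appendix B: Proof of Lemma 3

We use the algorithm of Guruswami and Sudan [17]. Given $M$ distinct pairs in $\mathbb F^2$, it finds all polynomials of degree at most $d$ whose graphs contain more than $\sqrt{dM}$ of the pairs. The first coordinates need not be distinct. The algorithm can be run deterministically in time polynomial in $M$ and $|\mathbb F|$.

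Set $L\triangleq Q^7$, so that $n=L^2$, and identify $\mathbb F_L$ with $\mathbb F_Q^7$. For $\sigma\in\{0,1\}^Q$, let

$$
f_\sigma(\xi)\triangleq\sum_{r=1}^{Q}\sigma_r\xi^{r-1}\in\mathbb F_L[\xi].
$$

Index the $n$ positions by pairs $(\xi,a)\in\mathbb F_L\times\mathbb F_Q^7$, and define

$$
c_{(\xi,a)}(\sigma)\triangleq\langle a,f_\sigma(\xi)\rangle .
$$

For $\xi,v\in\mathbb F_L$, put

$$
A_\xi(v)\triangleq\sum_a\Big(w_{(\xi,a)}(\langle a,v\rangle)-\bar w_{(\xi,a)}\Big),\qquad
\mathcal L_\xi\triangleq\{v:A_\xi(v)\ge L/Q\}.
$$

These lists can be computed by exhaustive search.

To bound their sizes, consider the real vectors

$$
\phi_v(a,u)\triangleq\mathbb 1\{u=\langle a,v\rangle\}-1/Q .
$$

For $v\ne v'$, the equality $\langle a,v\rangle=\langle a,v'\rangle$ holds for exactly $L/Q$ values of $a$. The vectors $\phi_v$ are therefore orthogonal, and $\|\phi_v\|_2^2\le L$.

The number $A_\xi(v)$ is the inner product of $\phi_v$ with the vector $(w_{(\xi,a)}(u))_{a,u}$, whose squared norm is at most $LQ$. Bessel's inequality gives

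$$
\sum_v A_\xi(v)^2\le L^2Q,\qquad\text{so that}\qquad|\mathcal L_\xi|\le Q^3 .
$$

Suppose that $\sigma$ satisfies (4). Let $h$ be the number of $\xi$ for which $f_\sigma(\xi)\in\mathcal L_\xi$. Since $A_\xi(v)\le L$,

$$
\frac{2L^2}{Q}\le\sum_\xi A_\xi(f_\sigma(\xi))\le hL+\frac{L^2}{Q}.
$$

Hence $h\ge L/Q=Q^6$.

There are $M\le LQ^3=Q^{10}$ pairs $(\xi,v)$ with $v\in\mathcal L_\xi$, and $f_\sigma$ has degree less than $Q$. Since

$$
\sqrt{QM}\le Q^{11/2}<Q^6\le h,
$$

the Guruswami–Sudan algorithm finds $f_\sigma$. We output the coefficient vectors of those polynomials that have coefficients in $\{0,1\}$. ∎

## Appendix C: Proof of Lemma 4

Valiant and Vazirani [19] give a randomized polynomial-time map from a circuit $\varphi$ with $r$ inputs to a circuit $\psi$. If $\varphi$ is unsatisfiable, so is $\psi$. If $\varphi$ is satisfiable, then $\psi$ is uniquely satisfiable with probability $\Omega(1/r)$.

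Suppose that the family excluded by the lemma exists. Apply the map independently polynomially many times, and accept if the family accepts any resulting circuit. For some constant $c>0$ and infinitely many $Q$, this decides satisfiability of circuits of size $Q^c$ with exponentially small error.

Determining one input bit at a time, we can then find preimages of any polynomial-time function on inputs of length $Q^{c'}$, for a suitable $c'>0$. This contradicts one-wayness at infinitely many lengths. ∎

## Appendix D: Proof of Proposition 1

Let $W$ be Bob's channel and $E$ be Eve's. If $W$ were the cascade of $E$ and $T$, then

$$
W(y|x)\ge e\,T(y\mid\text{erasure})
$$

for all $x$ and $y$. Taking $x=y$ forces $T(y\mid\text{erasure})=0$ for every $y$, which is impossible. This proves the first statement.

Let $\nu$ be a signed measure on $\mathcal X$ with $\nu(\mathcal X)\le0$, and let $\nu^+$ denote its positive part. We have

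$$
(\nu W)(y)=\tfrac12\big(\nu(\mathcal X)-\nu(y)\big).
$$

Summing over any set of one, two, or three outputs gives at most $\frac12\|\nu^+\|_1$. Therefore

$$
\|(\nu W)^+\|_1\le\tfrac12\|\nu^+\|_1\le(1-e)\|\nu^+\|_1=\|(\nu E)^+\|_1 .
$$

Both channels preserve total mass, so $\|\nu W\|_1\le\|\nu E\|_1$. Replacing $\nu$ by $-\nu$ extends this inequality to all signed measures.

Now let $\nu$ be a signed measure on $\mathcal X^N$. Replace $W$ by $E$ one coordinate at a time. At each step, apply the preceding inequality for every fixed value of the other outputs, and sum. This gives

$$
\|\nu W^{\otimes N}\|_1\le\|\nu E^{\otimes N}\|_1 .
$$

Blackwell's theorem for two hypotheses [16] states that a channel maps $(p_0,p_1)$ to $(q_0,q_1)$ if and only if

$$
\|q_0-\gamma q_1\|_1\le\|p_0-\gamma p_1\|_1\qquad\text{for all }\gamma\ge0 .
$$

Taking $\nu=P_0-\gamma P_1$, where $P_0$ and $P_1$ are the two input distributions, proves the second statement. ∎
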